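\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Rbb}{\mathbb R}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Pbf}{\mathbf P}
\newcommand{\Lbf}{\mathbf L}
\newcommand{\roots}{\boldsymbol{\Delta}}
\newcommand{\af}{\mathfrak a}
\newcommand{\Cf}{\mathfrak C}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\haar}{\mathbf h}
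\newcommand{\tsf}{\mathsf t}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[Positivity on \lowercase{$q$}-deformations]{Positivity of Laplacians and heat semigroups on $q$-deformations of compact semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Lee introduced $q$-deformed Laplacians on the $q$-deformation $K_q$ of a compact semisimple Lie group. He showed that they are bounded from below and that their heat semigroups are not Markov, and conjectured that their eigenvalues are nonnegative. We prove this conjecture, locate the spectral gap $\Lambda_q$, and obtain a Weyl law. We then show that the heat operators become completely positive after a waiting time whose exact order, over the whole range $0<q<1$, is $|\log q|/\Lambda_q$. As $q\to1$, we find the sharp constant for the adjoint representation of every simple group with nontrivial center, and for the vector representations of the spin and symplectic groups. For the adjoint representation, the waiting time is asymptotic to $2\pi|\log q|$. Finally, we show that complete positivity, once attained, can be lost again, so that no single critical time exists in general.
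\end{abstract}

\maketitle

\section{Introduction}

The Laplacian $\square$ of a bi-invariant metric on a compact Lie group $K$ is positive in two senses. Its eigenvalues are nonnegative, and the operators $e^{-t\square}$, which solve the heat equation, preserve positive functions. Both facts rest on the positive definiteness of the metric.

For the $q$-deformation $K_q$ of a simply connected compact semisimple Lie group, Lee \cite{Lee} constructed the \emph{$q$-deformed Laplacians} $Z$. These are positive combinations of quantum Casimir elements, normalized to vanish on constants. Each is the modulus square of the differential of a bicovariant calculus, and each tends to a classical Laplacian as $q\to1$. However, the underlying form on $1$-forms is indefinite \cite[Theorem~9.3.1]{Lee}, so neither kind of positivity is automatic. Lee proved that the eigenvalues are bounded from below and tend to infinity. He proved their nonnegativity for the Laplacian attached to the highest root, and left the general case as a conjecture \cite[Question~9.4.2]{Lee}. He also proved that the heat semigroup is never a quantum Markov semigroup \cite[Corollary~9.2.3]{Lee}. This leaves open whether any individual operator $e^{-tZ}$ with $t>0$ is positive.

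The purpose of this paper is to treat both kinds of positivity for all $K$, all $q$-deformed Laplacians and all $0<q<1$. Concerning the spectrum, we establish the following (Theorems~\ref{thm:spectrum} and \ref{thm:weyl}):
\begin{itemize}
\item Lee's conjecture holds. In fact, each eigenvalue is at least $\big(\frac{2\log q}{q-q^{-1}}\big)^2$ times its classical limit. The kernel consists of the constants, and the spectral gap $\Lambda_q$ is attained at a fundamental weight.
\item The number of eigenvalues up to $\Lambda$ is asymptotic to an explicit multiple of $(\log\Lambda)^{\dim K}$.
\end{itemize}

Our main results concern the heat semigroup. We show that positivity and complete positivity of $e^{-tZ}$ are equivalent. Let $t_-(q)$ be the first positive time at which they hold, and let $t_+(q)$ be the time from which they hold forever. Then (Theorems~\ref{thm:order}--\ref{thm:interval}):
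\begin{itemize}
\item There are constants $c,C>0$, independent of $q$, such that
\[
c\,\frac{|\log q|}{\Lambda_q}\le t_-(q)\le t_+(q)\le C\,\frac{|\log q|}{\Lambda_q},\qquad 0<q<1 .
\]
In particular, for each fixed $t>0$, the operator $e^{-tZ}$ is completely positive for all $q$ close to $1$.
\item If $K$ is simple with nontrivial center and $Z$ is attached to the highest root with coefficient $1$, then
\[
t_-(q)\sim t_+(q)\sim2\pi|\log q|\qquad(q\to1).
\]
Similar asymptotics hold for the vector representations of $Spin(n)$ and $Sp(n)$, which include the four-dimensional calculus on $SU_q(2)$.
\item The equality $t_-(q)=t_+(q)$ is false in general, already on $SU_q(2)$.
\end{itemize}
For the remaining Laplacians we obtain the order of $t_\pm(q)$, but not the sharp constant, see Question~\ref{ques}.

Several earlier works are related to these results. For the Laplace--Beltrami operator of the standard calculi on $SL_q(N)$, Heckenberger \cite{Heckenberger} already showed that the kernel consists of the constants and that the smallest positive eigenvalue occurs at a fundamental weight. A Weyl law of a different kind, for quantized flag manifolds, is due to Matassa \cite{Matassa}. Our criterion for complete positivity (Proposition~\ref{prop:criterion}) is an instance of the description of central states by De Commer, Freslon and Yamashita \cite{DFY} and by Popa and Vaes \cite{PV}; we include a direct proof. If $K$ is simple of rank at least two, Arano's central property (T) \cite{Arano} forces every $\ad$-invariant quantum Markov semigroup on $K_q$ to have a bounded generator. Thus, no other choice of an unbounded $\ad$-invariant Laplacian could remove the waiting time. Eventually positive semigroups on Banach lattices were studied systematically by Daners, Gl\"uck and Kennedy \cite{DGK}. Our lower bounds adapt ideas from the theory of analytic characteristic functions, in particular the ridge property behind Marcinkiewicz's theorem, see \cite{Lukacs}.

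The paper is organized as follows. Section~\ref{sec:prelim} collects the facts that we need about $K_q$ and its Laplacians, and Section~\ref{sec:spectrum} treats the spectrum. In Section~\ref{sec:heat}, we reduce complete positivity to the positivity of a class function on $K$, state the main theorems, and give the counterexample. Section~\ref{sec:limit} analyzes this class function as $q\to1$ and completes the proofs.

Our notation follows \cite{Lee}, except that we put $h=-\log q>0$ and $s=2h$. Inner products on real vector spaces are extended complex bilinearly. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{The $q$-deformed Laplacians}\label{sec:prelim}

\subsection{Semisimple Lie algebras}

Let $K$ be a simply connected compact semisimple Lie group of rank $N$ with maximal torus $T$. Let $\af$ be the real span of the weight lattice $\Pbf$, with the inner product $(\cdot,\cdot)$ induced by the Killing form. We write $\roots$, $\roots^+$, $W$, $\Pbf^+$ and $\varpi_1,\dots,\varpi_N$ for the roots, the positive roots, the Weyl group, the dominant weights and the fundamental weights. Put $\rho=\sum_i\varpi_i$ and $p=|\roots^+|$, and let $w_0\in W$ be the longest element. The irreducible representation $V(\lambda)$ has character $\chi_\lambda$ and dimension $n_\lambda$.

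For $\theta\in\af$, let $e^{i\theta}\in T$ be the point at which each weight $\nu$ takes the value $e^{i(\nu,\theta)}$. The kernel $\Lbf$ of $\theta\mapsto e^{i\theta}$ is $2\pi$ times the coroot lattice. Put
\[
\delta(x)=\sum_{w\in W}\sgn(w)e^{(w\rho,x)}=\prod_{\alpha\in\roots^+}2\sinh\tfrac{(\alpha,x)}2,\qquad
D(\theta)=i^{-p}\delta(i\theta)=\prod_{\alpha\in\roots^+}2\sin\tfrac{(\alpha,\theta)}2 .
\]
Weyl's formula reads $\chi_\lambda(e^{i\theta})\delta(i\theta)=\sum_w\sgn(w)e^{i(w(\lambda+\rho),\theta)}$.

The group $W\ltimes\Lbf$ permutes the alcoves simply transitively. The fundamental alcove is
\[
\Acal=\{\theta\in\af\mid0<(\alpha,\theta)<2\pi\text{ for all }\alpha\in\roots^+\}.
\]
Let $\theta^\flat$ be the unique point of $\overline\Acal$ in the orbit of $\theta$. Then
\begin{equation}\label{eq:fold}
\theta^\flat\in\conv(W\theta).
\end{equation}
Indeed, if $(\alpha,\theta)>2\pi$ for a root $\alpha$, then reflection in the hyperplane $(\alpha,\cdot)=2\pi$ moves $\theta$ to a shorter vector on the segment $[\theta,s_\alpha\theta]$. After finitely many such steps we reach $W\overline\Acal$.

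Let $f$ be a smooth $W$-invariant function on a $W$-invariant convex open set, and let $x_0$ be the projection of $x$ to $\alpha^\perp$. Since $r\mapsto f(x_0+r\alpha)$ is even,
\begin{equation}\label{eq:convex}
(\alpha,\nabla f(x))=\frac{(\alpha,x)}{|\alpha|^2}\int_0^1f''\big(x_0+r(x-x_0)\big)[\alpha,\alpha]\,dr .
\end{equation}
Hence, if $f$ is convex, $\nabla f$ maps dominant vectors to dominant vectors. If $f''$ is positive definite, then $(\alpha,\nabla f(x))$ and $(\alpha,x)$ have the same sign, zero included.

\subsection{Quantized algebra of functions}

We refer to \cite{VY} and \cite[Sections~2 and 6]{Lee} for the following facts. The Hopf $*$-algebra $(\Cf^\infty(K_q),\Delta,\epsilon,S)$ has a basis consisting of the entries of unitary corepresentations $u^\lambda$, $\lambda\in\Pbf^+$, with the fusion rules of $K$. We call the span of the entries of $u^\lambda$ the \emph{block} of $\lambda$. The universal $C^*$-completion is denoted by $C(K_q)$ and the Haar state by $\haar$.

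In orthonormal bases of weight vectors,
\begin{equation}\label{eq:schur}
S^2(u^\lambda_{ij})=f_if_j^{-1}u^\lambda_{ij},\qquad
\haar\big(u^\lambda_{ij}(u^\mu_{kl})^*\big)=\delta_{\lambda\mu}\delta_{ik}\delta_{jl}\,f_j/d_\lambda .
\end{equation}
Here, $\operatorname{diag}(f_i)$ is the image in $V(\lambda)$ of one of the group-like elements $K_{\pm2\rho}$, the same one for all $\lambda$, and
\[
d_\lambda=\sum_if_i=\sum_if_i^{-1}=\sum_\nu\dim V(\lambda)_\nu\,e^{s(\rho,\nu)}=\frac{\delta(s(\lambda+\rho))}{\delta(s\rho)}
\]
is the quantum dimension.

Put $\ad(f)=f_{(2)}\otimes S(f_{(1)})f_{(3)}$. A linear functional $\phi$ is \emph{$\ad$-invariant} if $(\phi\otimes\id)\ad=\phi(\cdot)1$. This holds if and only if, on each block, $\phi$ is a scalar multiple $C_\phi(\lambda)\epsilon$ of the counit \cite[Corollary~2.3.7]{Lee}. In that case $\phi\triangleright=(\id\otimes\phi)\Delta$ acts on the block of $\lambda$ by the scalar $C_\phi(\lambda)$.

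\subsection{The symbol of a $q$-deformed Laplacian}

Fix distinct $\mu_1,\dots,\mu_m\in\Pbf^+$ and $a_1,\dots,a_m>0$. Assume that $\bigoplus_lV(\mu_l)$ is a faithful representation of the Lie algebra, and that $-w_0$ permutes the $\mu_l$ while preserving the coefficients $a_l$. Let $\Sigma$ be the set of nonzero weights of this representation, and put $m_\nu=\sum_la_l\dim V(\mu_l)_\nu$. Then $m_{w\nu}=m_{-\nu}=m_\nu$. By faithfulness, $\Sigma$ spans $\af$ and every root is a difference of two elements of $\Sigma\cup\{0\}$.

The \emph{$q$-deformed Laplacian} with these data is the $\ad$-invariant functional
\[
Z=\frac{2}{(q^{-1}-q)^2}\sum_la_l\big(z_{\mu_l}-z_{\mu_l}(1)\epsilon\big),
\]
where the $z_\mu$ are the quantum Casimir elements \cite[Definition~8.3.8]{Lee}. We identify it with the operator $Z\triangleright$. By \cite[Theorem~8.3.6]{Lee},
\[
C_Z(\lambda)=\sum_{\nu\in\Sigma}m_\nu\big([(\lambda+\rho,\nu)]_q^2-[(\rho,\nu)]_q^2\big),\qquad[z]_q=\frac{\sinh hz}{\sinh h}.
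\]
This is the only property of $Z$ that we use. In terms of the \emph{symbol}
\[
F(x)=\sum_{\nu\in\Sigma}m_\nu\big(\cosh(\nu,x)-1\big),
\]
it becomes
\begin{equation}\label{eq:eigen}
C_Z(\lambda)=\frac{F(s(\lambda+\rho))-F(s\rho)}{2\sinh^2h}.
\end{equation}

Put $M_k(x)=\sum_\nu m_\nu(\nu,x)^{2k}$, and let $b>0$ be the largest constant with $M_1(x)\ge b|x|^2$ on $\af$. If $K$ is simple, then $M_1(x)=b|x|^2$. As $q\to1$, the eigenvalue $C_Z(\lambda)$ tends to
\[
C_\square(\lambda)=M_1(\lambda+\rho)-M_1(\rho),
\]
the eigenvalue of a classical Laplacian $\square$ \cite[Corollary~8.3.7]{Lee}.

\section{Spectrum}\label{sec:spectrum}

\subsection{Positive spectrum}

\begin{thm}\label{thm:spectrum}
Let $0<q<1$ and $\lambda=\sum_il_i\varpi_i\in\Pbf^+$.
\begin{enumerate}
\item $C_Z(\lambda)\ge\big(\frac h{\sinh h}\big)^2C_\square(\lambda)\ge\big(\frac h{\sinh h}\big)^2b|\lambda|^2$. In particular, $Z$ is a nonnegative operator whose kernel is $\Cbb1$.
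\item $C_Z(\lambda+\lambda')>C_Z(\lambda)$ for $0\ne\lambda'\in\Pbf^+$. Thus, the smallest positive eigenvalue is $\Lambda_q=\min_iC_Z(\varpi_i)$.
\item $C_Z(\lambda)\ge\Lambda_q\max_il_i$.
\end{enumerate}
\end{thm}

\begin{proof}
Each $M_k$ is convex and $W$-invariant, and two dominant vectors have a nonnegative inner product. So \eqref{eq:convex} gives, for dominant $x$ and $\lambda'$,
\[
M_k(x+\lambda')-M_k(x)\ge(\nabla M_k(x),\lambda')\ge0 .
\]
For $k=1$, the left-hand side equals $(\nabla M_1(x),\lambda')+M_1(\lambda')$, which is at least $b|\lambda'|^2$. Now (1) and (2) follow termwise from the expansion
\[
C_Z(\lambda)=\frac1{2\sinh^2h}\sum_{k\ge1}\frac{(2h)^{2k}}{(2k)!}\big(M_k(\lambda+\rho)-M_k(\rho)\big).
\]
The right-hand side of \eqref{eq:eigen} is convex in $\lambda$ and vanishes at $0$. Hence $C_Z(\lambda)\ge C_Z(l_i\varpi_i)\ge l_iC_Z(\varpi_i)$ for each $i$, proving (3).
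\end{proof}

\subsection{Weyl law}

Consider the norm $\|x\|_\Sigma=\max_{\nu\in\Sigma}(\nu,x)$, and let $\af^+$ be the dominant chamber.

\begin{thm}\label{thm:weyl}
Fix $0<q<1$. As $\Lambda\to\infty$, the number of eigenvalues of $Z$ in $[0,\Lambda]$, counted with multiplicity, is
\[
V\Big(\frac{\log\Lambda}{2|\log q|}\Big)^{\dim K}+O\big((\log\Lambda)^{\dim K-1}\big),
\]
where
\[
V=\frac1{\operatorname{vol}(\af/\Pbf)}\int_{x\in\af^+,\,\|x\|_\Sigma\le1}\ \prod_{\alpha\in\roots^+}\frac{(\alpha,x)^2}{(\alpha,\rho)^2}\,dx .
\]
\end{thm}

\begin{proof}
By \eqref{eq:eigen}, $\log C_Z(\lambda)=s\|\lambda\|_\Sigma+O(1)$ for $\lambda\neq0$. The block of $\lambda$ has dimension $n_\lambda^2=\prod_{\alpha\in\roots^+}(\alpha,\lambda+\rho)^2/(\alpha,\rho)^2$, a polynomial of degree $2p$. Its sum over the $\lambda\in\Pbf^+$ with $\|\lambda\|_\Sigma\le R$ is $VR^{N+2p}+O(R^{N+2p-1})$, by comparison with the integral over the dilated polytope. Finally, $N+2p=\dim K$.
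\end{proof}

\section{Heat semigroups on $K_q$}\label{sec:heat}

\subsection{The heat kernel}

For $t>0$, let $\phi_t$ be the $\ad$-invariant functional with eigenvalues $e^{-tC_Z(\lambda)}$, so that $e^{-tZ}=\phi_t\triangleright$. Define a class function on the classical group $K$ by
\[
k_t=\sum_{\lambda\in\Pbf^+}e^{-tC_Z(\lambda)}d_\lambda\,\chi_\lambda .
\]
The series converges uniformly by Theorem~\ref{thm:spectrum}~(1). Since $C_Z$ and $d_\lambda$ are invariant under $-w_0$, the function $k_t$ is real and
\begin{equation}\label{eq:coeff}
\int_Kk_t\chi_\lambda=e^{-tC_Z(\lambda)}d_\lambda .
\end{equation}

\begin{prop}\label{prop:criterion}
For $t>0$, the following are equivalent:
\begin{enumerate}
\item $e^{-tZ}$ extends to a unital completely positive map on $C(K_q)$;
\item $e^{-tZ}(f^*f)\ge0$ in $C(K_q)$ for all $f\in\Cf^\infty(K_q)$;
\item $\phi_t$ is a state;
\item $k_t\ge0$ on $K$.
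\end{enumerate}
\end{prop}

\begin{proof}
Clearly (1) implies (2), and applying the counit gives (3). A state on $\Cf^\infty(K_q)$ has a bounded GNS representation and thus extends to $C(K_q)$. So (3) implies (1). It remains to show that (3) and (4) are equivalent.

Put $\tsf_\lambda=\sum_if_i^{-1}u^\lambda_{ii}$. As $K_{\pm2\rho}$ is group-like, $\chi_\lambda\mapsto\tsf_\lambda$ extends to an algebra homomorphism $g\mapsto\tsf(g)$ on the span of the characters. It satisfies $\haar(\tsf(g))=\int_Kg$ and $\phi_t(\tsf(g))=\int_Kk_tg$.

Applying $S$ to $\sum_iS(u^\lambda_{li})u^\lambda_{ik}=\delta_{kl}$ gives $\sum_if_i^{-1}(u^\lambda_{ki})^*u^\lambda_{li}=f_l^{-1}\delta_{kl}$. This means that $\ad(\tsf_\lambda)=\tsf_\lambda\otimes1$, whence $\ad(\tsf(g)f)=(\tsf(g)\otimes1)\ad(f)$ for all $f$. Therefore, if $\phi$ is $\ad$-invariant, then so is $\phi(\tsf(g)\,\cdot\,)$. Moreover, $\tsf_\lambda^*$ and $\tsf_{-w_0\lambda}$ lie in the same block and have the same counit, so all $\ad$-invariant functionals agree on them. Combining these facts, we obtain
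\begin{equation}\label{eq:star}
\phi\big(\tsf(g_1)\tsf(g_2)^*\big)=\phi\big(\tsf(g_1\overline{g_2})\big)
\end{equation}
for every $\ad$-invariant $\phi$.

If (3) holds, then \eqref{eq:star} gives $\int_Kk_t|g|^2\ge0$ for all $g$. The span of the characters is dense in the continuous class functions, so (4) follows.

Conversely, \eqref{eq:schur} gives $\haar(u^\lambda_{kl}\tsf_\mu^*)=\delta_{\lambda\mu}\delta_{kl}/d_\lambda$, so $\haar(\,\cdot\,\tsf(g)^*)$ is $\ad$-invariant. Hence the positive functional $\omega_g=\haar(\tsf(g)\,\cdot\,\tsf(g)^*)$ is $\ad$-invariant as well. By \eqref{eq:star}, its eigenvalue at $\lambda$ is $d_\lambda^{-1}\int_K|g|^2\chi_\lambda$. If (4) holds, let $g\to\sqrt{k_t}$ uniformly. Then $\omega_g\to\phi_t$ pointwise by \eqref{eq:coeff}, proving (3).
\end{proof}

\subsection{Positive times}

\begin{defn}
Let $\Tcal_q$ be the set of $t>0$ satisfying the conditions of Proposition~\ref{prop:criterion}, and put
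\[
t_-(q)=\inf\Tcal_q,\qquad t_+(q)=\inf\{t>0\mid[t,\infty)\subseteq\Tcal_q\}.
\]
\end{defn}

The set $\Tcal_q$ is closed in $(0,\infty)$ and stable under addition. Thus, Lee's theorem that the heat semigroup is not Markov amounts to the inequality $t_-(q)>0$. The following are our main results. The data $\mu_l$, $a_l$ are fixed in the first two, which are proved in Section~\ref{subsec:proofs}.

\begin{thm}\label{thm:order}
There are $c,C>0$, depending only on $K$ and the data $\mu_l,a_l$, such that
\[
c\,|\log q|\le\Lambda_q\,t_-(q)\le\Lambda_q\,t_+(q)\le C\,|\log q|\qquad\text{for all }0<q<1 .
\]
\end{thm}

\begin{thm}\label{thm:sharp}
Let $K$ be simple and $m=1$. In the following cases, both $t_-(q)/|\log q|$ and $t_+(q)/|\log q|$ converge as $q\to1$, with the indicated limit:
\begin{enumerate}
\item $2\pi/a_1$, if $\mu_1$ is the highest root and $K$ is not of type $G_2$, $F_4$ or $E_8$;
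\item $2\pi/b$, if $K=Spin(n)$ with $n\ge5$ and $V(\mu_1)$ is the vector representation;
\item $\pi/b$, if $K=Sp(n)$ with $n\ge1$ and $V(\mu_1)$ is the vector representation.
\end{enumerate}
For $K=SU(2)=Sp(1)$, the limit in \textup{(3)} is $4\pi/a_1$.
\end{thm}

One might expect $\Tcal_q$ to be a half-line. This is not so.

\begin{thm}\label{thm:interval}
For every $q$ sufficiently close to $1$, there is a $q$-deformed Laplacian on $SU_q(2)$ such that $\log\frac52\in\Tcal_q$ and $\log\frac83\notin\Tcal_q$. In particular, $t_-(q)<t_+(q)$.
\end{thm}

\begin{proof}
Put $r=59/20$ and consider
\[
\kappa_t(v)=1+4e^{-t}v+3e^{-rt}(4v^2-1),\qquad-1\le v\le1 .
\]
The inequalities $(25/24)^{20}<e^{5/6}<5/2$ and $(256/243)^{20}>e>8/3$ give $(5/2)^r<15$ and $(8/3)^r>18$, respectively.

For $e^{-t}=2/5$, the number $Y=3e^{-rt}$ therefore lies in $(\frac15,\frac12)$. The discriminant $\frac{64}{25}-16Y(1-Y)$ of $\kappa_t$ is then negative, so $\kappa_t>0$. For $e^{-t}=3/8$, we have $\kappa_t(-1)=-\frac12+9(3/8)^r<0$. It remains to approximate $\kappa_t$ uniformly by $k_t$ at these two times, where $v=\cos(\varpi_1,\theta)$.

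Let $x=s|\varpi_1|^2$. The Laplacian attached to the single weight $J\varpi_1$ has eigenvalue at $(n-1)\varpi_1$ proportional to
\[
c_J(n)=\frac{\sinh((J+1)nx)}{\sinh nx}-\frac{\sinh((J+1)x)}{\sinh x}.
\]
We have $c_1(3)/c_1(2)\to8/3<r$ as $q\to1$. So, for $q$ close to $1$ and $J\ge2$, there is a $q$-deformed Laplacian with weights $\varpi_1,J\varpi_1$ and eigenvalues
\[
\frac{c_1(n)}{c_1(2)}+\Big(r-\frac{c_1(3)}{c_1(2)}\Big)\frac{c_J(n)}{c_J(3)} .
\]
Fix $q$ and let $J\to\infty$. For each $n\ge2$, $c_J(n)e^{-Jnx}$ has a positive limit. Hence these eigenvalues tend to $1$ for $n=2$, equal $r$ for $n=3$, and tend to infinity for $n\ge4$. They are bounded from below by $c_1(n)/c_1(2)$, so by dominated convergence,
\[
k_t\longrightarrow1+e^{-t}d_{\varpi_1}\cdot2v+e^{-rt}d_{2\varpi_1}(4v^2-1)
\]
uniformly. As $q\to1$, we have $d_{\varpi_1}\to2$ and $d_{2\varpi_1}\to3$, so this limit tends to $\kappa_t$ uniformly.
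\end{proof}

\begin{rmk}
In these examples $\Lambda_q\ge1$ and $t_+(q)\ge\log\frac83$, while $|\log q|$ is arbitrarily small. Thus, the constant $C$ in Theorem~\ref{thm:order} must depend on the data of the Laplacian.
\end{rmk}

\section{The $q\to1$ behavior of the heat kernel}\label{sec:limit}

\subsection{Fourier representation}

Put $\tau=t/(2\sinh^2h)$. For $0<\sigma<\infty$, a \emph{$\sigma$-sequence} is a sequence of pairs $(q,t)$ with $q\to1$ and $t/h\to\sigma$. Along it,
\[
s\to0,\qquad\tau\to\infty,\qquad\tau s\to\sigma .
\]
We omit the index of the sequence from the notation.

\begin{lem}\label{lem:reduce}
Let $\sigma_0,\sigma_1>0$.
\begin{enumerate}
\item Suppose that, for every $\sigma>\sigma_0$, every $\sigma$-sequence eventually satisfies $k_t\ge0$. Then $\limsup_{q\to1}t_+(q)/h\le\sigma_0$.
\item Suppose that, for every $0<\sigma<\sigma_1$, no $\sigma$-sequence satisfies $k_t\ge0$ throughout. Then $\liminf_{q\to1}t_-(q)/h\ge\sigma_1$.
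\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\sigma>\sigma_0$. By compactness, $[\sigma h,2\sigma h]\subseteq\Tcal_q$ for $q$ close to $1$. Since $\Tcal_q$ is stable under addition, it then contains $[\sigma h,\infty)$.

(2) Otherwise, there is a sequence with $q\to1$, $t\in\Tcal_q$ and $t/h\to\sigma\in[0,\sigma_1)$. If $\sigma=0$, we replace the times by integer multiples to arrange $\sigma=\sigma_1/2$. This contradicts the assumption.
\end{proof}

Put $\psi=e^{-\tau F}\delta$. This function is $W$-anti-invariant, and $e^{-tC_Z(\lambda)}d_\lambda=\psi(s(\lambda+\rho))/\psi(s\rho)$. Hence Weyl's formula gives
\begin{equation}\label{eq:series}
k_t(e^{i\theta})D(\theta)=\frac{i^{-p}}{\psi(s\rho)}\sum_{\lambda\in\Pbf}\psi(s\lambda)e^{i(\lambda,\theta)} .
\end{equation}
On imaginary vectors, the symbol is given by the function
\[
E(y)=-F(iy)=\sum_\nu m_\nu\big(1-\cos(\nu,y)\big).
\]
Its Hessian is positive definite on the open polytope
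\[
\Pi=\{y\in\af\mid|(\nu,y)|<\pi/2\text{ for all }\nu\in\Sigma\}.
\]
Note that $|(\alpha,y)|<\pi$ for $y\in\Pi$ and $\alpha\in\roots$.

We will also need a Gaussian perturbation of these objects. For $0\le\eps\le b/2$, put
\begin{gather*}
F_\eps(x)=F(x)-\tfrac\eps2(x,x),\qquad E_\eps(y)=E(y)-\tfrac\eps2(y,y),\qquad\psi_\eps=e^{-\tau F_\eps}\delta,\\
G_\eps(\xi)=i^{-p}\int_\af\psi_\eps(x)e^{i(\xi,x)}\,dx .
\end{gather*}
The function $G_\eps$ is real and $W$-anti-invariant. We write $G=G_0$. For $u\in\af$ and $y\in\af_\Cbb$, the symmetry $m_{-\nu}=m_\nu$ gives
\begin{equation}\label{eq:R}
\begin{gathered}
F_\eps(u+iy)=-E_\eps(y)+i(\nabla E_\eps(y),u)+R_\eps(u,y),\\
R_\eps(u,y)=\sum_\nu m_\nu e^{i(\nu,y)}\big(e^{(\nu,u)}-1-(\nu,u)\big)-\tfrac\eps2|u|^2 .
\end{gathered}
\end{equation}
Suppose that $\re e^{i(\nu,y)}\ge\beta>0$ for all $\nu\in\Sigma$ and that $\eps\le\beta b/2$. The brackets in \eqref{eq:R} are nonnegative, so
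\begin{equation}\label{eq:ReR}
\re R_\eps(u,y)\ge\beta F(u)-\tfrac\eps2|u|^2\ge\tfrac14\beta b|u|^2 .
\end{equation}

For $0<\beta<1$, let $\Pi_\beta=\{y\in\Pi\mid\cos(\nu,y)>\beta\text{ for all }\nu\in\Sigma\}$, a dilate of $\Pi$. If $y\in\overline{\Pi_\beta}$ and $\eps\le\beta b/2$, then \eqref{eq:ReR} allows us to shift the integral defining $G_\eps$ to $\af+iy$. This yields
\begin{equation}\label{eq:shift}
G_\eps(\tau\eta)=i^{-p}e^{-\tau((\eta,y)-E_\eps(y))}\int_\af e^{-\tau R_\eps(u,y)}e^{i\tau(\eta-\nabla E_\eps(y),u)}\delta(u+iy)\,du .
\end{equation}
If moreover $\tau\beta\ge1$, then
\begin{equation}\label{eq:bound}
|G_\eps(\tau\eta)|\le Ce^{-\tau((\eta,y)-E_\eps(y))},\qquad\eta\in\af,
\end{equation}
where $C$ does not depend on $\tau$, $\beta$, $y$ or $\eta$.

\subsection{Upper bound}

\begin{prop}\label{prop:upper}
For every $q$-deformed Laplacian,
\[
\limsup_{q\to1}\frac{t_+(q)}{|\log q|}\le\sigma_0:=\frac{2\pi}{\min_{y\in\partial\Pi}\max_{\alpha\in\roots}(\alpha,\nabla E(y))}<\infty .
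\]
\end{prop}

The proof must handle the walls of $\Acal$, where both sides of \eqref{eq:series} vanish. The next lemma treats the walls through the origin. The lemma after it treats the remaining walls, by factoring out a classical heat kernel.

\begin{lem}\label{lem:saddle}
Fix $0<\beta<1$ and $\eps=\beta b/2$. There is a continuous function $B>0$ on $\Pi_\beta$ such that, for $y\in\Pi_\beta$ and $\eta=\nabla E_\eps(y)$,
\[
G_\eps(\tau\eta)=\tau^{-N/2}e^{-\tau((\eta,y)-E_\eps(y))}D(y)\big(B(y)+o(1)\big)
\]
as $\tau\to\infty$, where $o(1)$ is locally uniform in $y$.
\end{lem}

\begin{proof}
Consider the bounded $W$-invariant open set
\[
U=\{y\in\af_\Cbb\mid\re y\in\Pi,\ \re e^{i(\nu,y)}>\beta\text{ for all }\nu\in\Sigma\},
\]
whose real points form $\Pi_\beta$. For $y\in U$, put
\[
B_\tau(y)=i^{-p}\int_\af e^{-\tau R_\eps(v/\sqrt\tau,\,y)}\,\delta(v/\sqrt\tau+iy)\,dv .
\]
By \eqref{eq:ReR}, these functions are holomorphic and uniformly bounded for $\tau\ge1$. By dominated convergence and Vitali's theorem, they converge locally uniformly to $D(y)B(y)$, where
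\[
B(y)=\int_\af e^{-\frac12E_\eps''(y)[v,v]}\,dv .
\]
This is positive for real $y$.

The zeros of $D$ in $U$ are the root hyperplanes, each with multiplicity one. Since $B_\tau$ is $W$-anti-invariant, $B_\tau/D$ is holomorphic on $U$. Near any point, we can apply the maximum principle on small discs in the direction $\rho$ whose boundaries stay away from the zeros of $D$. It follows that $B_\tau/D\to B$ locally uniformly. Now use \eqref{eq:shift}.
\end{proof}

For $r>0$, define
\[
H_r(\theta,\theta')=\sum_{\lambda\in\Pbf^+}e^{-\frac r2(|\lambda+\rho|^2-|\rho|^2)}\chi_\lambda(e^{i\theta})\overline{\chi_\lambda(e^{i\theta'})} .
\]

\begin{lem}\label{lem:smooth}
We have $H_r>0$, and $r\log H_r(\theta,\theta')\to-\frac12|\theta^\flat-\theta'^\flat|^2$ uniformly as $r\to0$. Moreover, if $0<\eps\le b/2$ and $r=\eps\tau s^2$, then
\begin{equation}\label{eq:smooth}
k_t(e^{i\theta})=A\int_\af H_r(\theta,\tau s\eta')\,D(\tau s\eta')\,G_\eps(\tau\eta')\,d\eta'
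\end{equation}
for some $A>0$ independent of $\theta$.
\end{lem}

\begin{proof}
Let $P_r>0$ be the heat kernel of $K$ for the metric given by the Killing form, with generator one half of the Laplace--Beltrami operator. Its character expansion shows that
\[
H_r(\theta,\theta')=\int_KP_r(e^{i\theta}xe^{-i\theta'}x^{-1})\,dx .
\]
Varadhan's formula states that $r\log P_r(x)\to-\frac12\operatorname{dist}(e,x)^2$ uniformly on $K$, see \cite{Varadhan} and \cite[Section~5.2]{Hsu}. Hence $r\log H_r$ tends uniformly to $-\frac12$ times the squared distance between the conjugacy classes of $e^{i\theta}$ and $e^{i\theta'}$. A shortest geodesic between them leaves $e^{i\theta}$ orthogonally to its class, hence along its centralizer, and so it can be conjugated into $T$. Therefore, this distance is $|\theta^\flat-\theta'^\flat|$.

By Weyl's formula and Fourier inversion,
\[
\int_\af\overline{\chi_\lambda(e^{i\theta'})}\,D(\theta')\,G_\eps(\theta'/s)\,d\theta'=|W|(2\pi s)^N\psi_\eps(s(\lambda+\rho)).
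\]
Since $e^{-r|\lambda+\rho|^2/2}\psi_\eps(s(\lambda+\rho))=\psi(s(\lambda+\rho))$, summing over $\lambda$ and substituting $\theta'=\tau s\eta'$ gives \eqref{eq:smooth}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
On $\partial\Pi$ we have $(y,\nabla E(y))=\sum_\nu m_\nu(\nu,y)\sin(\nu,y)>0$, so $\sigma_0$ is finite. The map $\nabla E$ is open on $\Pi$, so the boundary of $\nabla E(\Pi)$ lies in $\nabla E(\partial\Pi)$. The convex set $\{\eta\mid\max_\alpha(\alpha,\eta)<2\pi/\sigma_0\}$ misses $\nabla E(\partial\Pi)$ and contains $0=\nabla E(0)$. It is therefore contained in $\nabla E(\Pi)$.

Take a $\sigma$-sequence with $\sigma>\sigma_0$, together with points $\theta\in\overline\Acal$ converging to some $\theta_\infty$. By Lemma~\ref{lem:reduce} and the compactness of $\overline\Acal$, it suffices to show that eventually $k_t(e^{i\theta})>0$.

By the first paragraph, $\eta:=\theta_\infty/\sigma$ equals $\nabla E(y)$ for some $y\in\Pi$, and $y$ is dominant by \eqref{eq:convex}. Choose $\beta$ with $y\in\Pi_\beta$ and put $\eps=\beta b/2$. Then $E_\eps''\ge\eps$ on $\overline{\Pi_\beta}$. Put
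\[
\eta_0=\nabla E_\eps(y)=\eta-\eps y .
\]
Let $\alpha\in\roots^+$. By \eqref{eq:convex}, either $(\alpha,y)=(\alpha,\eta)=(\alpha,\eta_0)=0$ or $0<(\alpha,\eta_0)<(\alpha,\eta)$. In both cases,
\begin{equation}\label{eq:inside}
0\le(\alpha,\sigma\eta_0)<2\pi .
\end{equation}

For $\eta'\in\af$, write $\eta'^\sharp=(\sigma\eta')^\flat/\sigma$ and define
\[
I(\eta')=\max_{y'\in\overline{\Pi_\beta}}\big((\eta',y')-E_\eps(y')\big),\qquad
\Phi(\eta')=I(\eta')+\frac{|\eta-\eta'^\sharp|^2}{2\eps}.
\]
These functions are continuous and $W$-invariant, and $I(\eta')\ge c|\eta'|-C$. We claim that $\Phi$ has minimum $\Phi_0=(\eta,y)-E(y)$, attained exactly on $W\eta_0$.

By \eqref{eq:fold}, $\eta'^\sharp$ is a convex combination $\sum_wc_ww\eta'$. Hence
\[
I(\eta')\ge\sum_wc_w\big((w\eta',y)-E_\eps(y)\big)=(\eta'^\sharp,y)-E_\eps(y),
\]
and completing the square gives $\Phi(\eta')\ge\Phi_0+|\eta'^\sharp-\eta_0|^2/(2\eps)$. Suppose that $\Phi(\eta')=\Phi_0$. Then, for each $w$ with $c_w>0$, the interior point $y$ is a maximizer in the definition of $I(w\eta')$. Thus $w\eta'=\nabla E_\eps(y)=\eta_0$. Conversely, \eqref{eq:inside} gives $\eta_0^\sharp=\eta_0$, so that $\Phi(\eta_0)=\Phi_0$. This proves the claim.

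We now estimate \eqref{eq:smooth}, whose integrand is $W$-invariant. Since $\tau r\to\eps\sigma^2$, Lemma~\ref{lem:smooth} gives
\[
H_r(\theta,\tau s\eta')=\exp\Big(-\tau\Big(\frac{|\eta-\eta'^\sharp|^2}{2\eps}+o(1)\Big)\Big)
\]
locally uniformly in $\eta'$, and also $H_r\le e^{o(\tau)}$ everywhere. Using \eqref{eq:inside}, choose an open ball $O$ around $\eta_0$ whose closure lies in $\nabla E_\eps(\Pi_\beta)$ and in $\{\eta'\mid\max_\alpha(\alpha,\sigma\eta')<2\pi\}$. By the claim, \eqref{eq:bound} and the growth of $I$, there is $\kappa>0$ such that the integral over $\af\setminus WO$ is $O(e^{-\tau(\Phi_0+3\kappa)})$.

Let $\eta'=\nabla E_\eps(y')\in O$. By \eqref{eq:convex}, both $D(y')$ and, eventually, $D(\tau s\eta')$ have the sign of $\prod_{\alpha\in\roots^+}(\alpha,\eta')$. So Lemma~\ref{lem:saddle} shows that the integrand is eventually nonnegative on all of $WO$. Choose a closed ball in $O$ that avoids the root hyperplanes and on which $\Phi<\Phi_0+\kappa$. By the same lemma, this ball eventually contributes at least $e^{-\tau(\Phi_0+2\kappa)}$. Hence $k_t(e^{i\theta})>0$ eventually.
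\end{proof}

\subsection{Lower bound}

\begin{prop}\label{prop:lower}
For every $q$-deformed Laplacian, $\liminf_{q\to1}t_-(q)/|\log q|>0$.
\end{prop}

An entire function that is positive definite on $\Rbb$ satisfies $|f(u+iv)|\le f(iv)$. The following lemma shows that positive definiteness on a fine lattice gives the same inequality with an exponentially small error.

\begin{lem}\label{lem:ridge}
Let $f$ be an entire function whose restriction to $s\Zbb$ is positive definite, and let $\varrho\ge1$. For $u,v\in\Rbb$ with $|u+iv|\le\varrho$,
\[
|f(u+iv)|\le|f(iv)|+10\cdot2^{-1/s}\max_{|\zeta|\le10\varrho}|f(\zeta)| .
\]
\end{lem}

\begin{proof}
Consider the $n=\lceil1/s\rceil$ nodes $0,s,\dots,(n-1)s\in[0,1]$. Let $\ell_j$ be their Lagrange polynomials, which have real coefficients, and put $\Theta(z)=\prod_j(z-js)$. For entire $g$ and $|z|\le\varrho$, Hermite's formula reads
\[
\sum_j\ell_j(z)g(js)=\frac1{2\pi i}\oint_{|\zeta|=5\varrho}\Big(1-\frac{\Theta(z)}{\Theta(\zeta)}\Big)\frac{g(\zeta)}{\zeta-z}\,d\zeta .
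\]
Here $|\Theta(z)/\Theta(\zeta)|\le\big(\frac{\varrho+1}{5\varrho-1}\big)^n\le2^{-n}$. By assumption, the kernel
\[
\mathcal K(z_1,z_2)=\sum_{j,l}\ell_j(z_1)\overline{\ell_l(z_2)}\,f(js-ls)
\]
is positive semidefinite. Applying Hermite's formula in both variables, we get
\[
|\mathcal K(z_1,z_2)-f(z_1-\overline{z_2})|\le3\,(5/4)^2\,2^{-n}\max_{|\zeta|\le10\varrho}|f(\zeta)|,\qquad|z_1|,|z_2|\le\varrho .
\]
Now apply $|\mathcal K(z_1,z_2)|^2\le\mathcal K(z_1,z_1)\mathcal K(z_2,z_2)$ with $z_1=u+iv/2$ and $z_2=iv/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
If $v=\pi/\max_{\nu\in\Sigma}(\nu,\rho)$, then $\re F((u+iv)\rho)\to-\infty$ as $u\to\infty$. So there are $\varrho\ge1$ and a nonempty open set $O\subseteq\{|z|<\varrho\}$ such that
\begin{equation}\label{eq:noridge}
\re F(z\rho)<F(iv\rho)\le0,\qquad z=u+iv\in O .
\end{equation}
Put $L=\max_{|z|\le10\varrho}|F(z\rho)|$. Suppose that $k_t\ge0$ along a $\sigma$-sequence with $\sigma<(\log2)/L$. By Lemma~\ref{lem:reduce}, it suffices to derive a contradiction.

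By \eqref{eq:series}, the Fourier coefficient of the nonnegative function $k_t(e^{i\theta})D(\theta)^2$ at $\nu\in\Pbf$ is $\psi(s\rho)^{-1}\sum_w\sgn(w)\psi(s\nu+sw\rho)$. Hence the entire function
\[
f(z)=\sum_{w\in W}\sgn(w)\,\psi(z\rho+sw\rho)
\]
is positive definite on $s\Zbb$. Since $\tau s\to\sigma$ and $\tau s^2\to0$, Taylor's formula gives
\[
f(z)e^{\tau F(z\rho)}\longrightarrow A(z):=\delta(z\rho)\,\delta\big(-\sigma\nabla F(z\rho)\big)
\]
locally uniformly. By \eqref{eq:convex}, $A(z)\ne0$ for $z>0$. As $A$ is entire, there is $z=u+iv\in O$ with $A(z)\ne0$.

The error term in Lemma~\ref{lem:ridge} is $O(2^{-1/s}e^{\tau L})$, which tends to $0$. Thus, the lemma gives
\[
\big(|A(z)|+o(1)\big)e^{-\tau\re F(z\rho)}\le Ce^{-\tau F(iv\rho)}+o(1),
\]
contradicting \eqref{eq:noridge}.
\end{proof}

\subsection{Sharp lower bound}

In this subsection, $K$ is simple and $\gamma$ is its highest root. We show that positivity fails as soon as the rescaled alcove reaches a point where the Hessian of $E$ degenerates. For the four-dimensional calculus on $SU_q(2)$, the function $G$ is a multiple of $\xi K_{i\xi}(\tau)$ after rescaling, and this point is the turning point of the Bessel function.

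\begin{prop}\label{prop:sharp}
Let $0\ne\omega\in\af$ be dominant. Suppose that $(\nu,\omega)\in\{0,\pm1\}$ for all $\nu\in\Sigma$, and that $\Sigma\cap\omega^\perp$ spans $\omega^\perp$. Then
\[
\liminf_{q\to1}\frac{t_-(q)}{|\log q|}\ge\frac{2\pi}{b\,(\gamma,\omega)} .
\]
\end{prop}

\begin{proof}
Suppose that $k_t\ge0$ along a $\sigma$-sequence with $\sigma b(\gamma,\omega)<2\pi$. By Lemma~\ref{lem:reduce}, it again suffices to derive a contradiction. All estimates below hold for large $\tau$.

\emph{Step 1: the choice of a point.} Put $y_*=\frac\pi2\omega\in\partial\Pi$. Then
\[
\nabla E(y_*)=\sum_\nu m_\nu(\nu,\omega)\nu=b\omega .
\]
Fix $c_0>0$ with $c_0\max_{\nu\in\Sigma}(\nu,\rho)\le\frac12$, and put
\[
\kappa=\tau^{-2/5},\qquad y=(1-\kappa)y_*+c_0\kappa\rho,\qquad\eta=\nabla E(y).
\]
Then $|(\nu,y)|\le\frac\pi2-\kappa$ for $\nu\in\Sigma$, and $(\alpha,y)\ge c\kappa$ for $\alpha\in\roots^+$.

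We also have $(\alpha,\eta)\ge c\kappa$ for $\alpha\in\roots^+$. This is clear if $(\alpha,\omega)>0$, since $\eta\to b\omega$. If $(\alpha,\omega)=0$, it follows from \eqref{eq:convex}, because
\[
E''(y_*)[\alpha,\alpha]=\sum_{\nu\in\Sigma\cap\omega^\perp}m_\nu(\nu,\alpha)^2>0 .
\]
Moreover, $\tau s(\gamma,\eta)\to\sigma b(\gamma,\omega)<2\pi$. Consequently,
\begin{equation}\label{eq:dist}
|\eta'-\eta|\ge c\kappa\qquad\text{whenever }\tau\eta'\notin\Acal/s .
\end{equation}

\emph{Step 2: the contribution from outside the alcove.} For $\eta'$ as in \eqref{eq:dist}, put $y'=y+c_1\kappa(\eta'-\eta)/|\eta'-\eta|$, where $c_1>0$ is a small constant. Then $|(\nu,y')|\le\frac\pi2-\frac\kappa2$ for $\nu\in\Sigma$. Since $\tau\kappa\to\infty$, the bound \eqref{eq:bound} applies at $y'$ with $\eps=0$. Also, $E(y')\le E(y)+(\eta,y'-y)+Cc_1^2\kappa^2$, as $E''$ is bounded. For small $c_1$, \eqref{eq:dist} then gives
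\[
|G(\tau\eta')|e^{\tau(\eta',y)}\le Ce^{\tau E(y)}e^{-\frac12c_1\tau\kappa|\eta'-\eta|}.
\]
Integrating and using $\tau\kappa^2=\tau^{1/5}$, we obtain
\begin{equation}\label{eq:tail}
X:=\int_{\xi\notin\Acal/s}|G(\xi)|e^{(\xi,y)}\,d\xi\le C\tau^Ne^{\tau E(y)}e^{-c\tau^{1/5}} .
\end{equation}

\emph{Step 3: a positive measure.} By \eqref{eq:series} and Poisson summation, $g(\xi)=\sum_{\ell\in\Lbf}G(\xi+\ell/s)$ is a positive multiple of $k_t(e^{is\xi})D(s\xi)$. Thus $g\ge0$ on $\Acal/s$. For $z=u+iy$ with $u\in\af$, put
\[
\widehat g(z)=\int_{\Acal/s}g(\xi)e^{-i(\xi,z)}\,d\xi .
\]
By Fourier inversion, $\int_\af G(\xi)e^{-i(\xi,z)}d\xi=(2\pi)^Ni^{-p}\psi(z)$. So the term $\ell=0$ in $\widehat g(z)$ differs from this value by at most $X$.

Let $\ell\ne0$, $\xi\in\Acal/s$ and $\xi'=\xi+\ell/s$. Then $e^{(\xi,y)}\le\sum_we^{(w\xi',y)}$ by \eqref{eq:fold}, and no $w\xi'$ lies in $\Acal/s$. The alcoves $\Acal+\ell$ are disjoint and $|G|$ is $W$-invariant. Hence the terms with $\ell\ne0$ contribute at most $|W|X$ in total.

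Since $i^{-p}\psi(iy)=e^{\tau E(y)}D(y)\ge c\kappa^pe^{\tau E(y)}$, we conclude from \eqref{eq:tail} that
\begin{equation}\label{eq:approx}
\widehat g(u+iy)=(2\pi)^Ni^{-p}\big(\psi(u+iy)+o(1)\psi(iy)\big)
\end{equation}
uniformly in $u\in\af$.

\emph{Step 4: the scaling limit.} For $v\in\Rbb$, put $u=\tau^{-1/3}v\omega$. Since $g\ge0$ on $\Acal/s$, the function
\[
v\longmapsto e^{i\tau(\eta,u)}\,\widehat g(u+iy)/\widehat g(iy)
\]
is positive definite. By \eqref{eq:approx} and \eqref{eq:R}, it equals
\[
e^{-\tau R_0(u,y)}\,\frac{\delta(u+iy)}{\delta(iy)}\,(1+o(1))+o(1).
\]
The quotient tends to $1$. Indeed, the factors with $(\alpha,\omega)=0$ cancel, and the others have nonzero limits because $(\alpha,\omega)\in\{1,2\}$. Furthermore,
\[
R_0(u,y)=\sum_\nu m_\nu\Big(\cos(\nu,y)\big(\cosh(\nu,u)-1\big)+i\sin(\nu,y)\big(\sinh(\nu,u)-(\nu,u)\big)\Big).
\]
Only the weights with $(\nu,\omega)=\pm1$ contribute. For these, $\cos(\nu,y)=O(\kappa)$ and $\sin(\nu,y)\to(\nu,\omega)$. As $\tau^{1/3}\kappa\to0$, it follows that $\tau R_0(u,y)\to ib|\omega|^2v^3/6$.

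Therefore, $v\mapsto e^{-ib|\omega|^2v^3/6}$ is positive definite. This is impossible, since a positive definite function of modulus one is a character.
\end{proof}

\subsection{Proofs of the main theorems}\label{subsec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
As $q\to1$, we have $\Lambda_q\to\min_iC_\square(\varpi_i)>0$. So Propositions~\ref{prop:upper} and \ref{prop:lower} prove the theorem for $s\le s_0$, for some $s_0>0$. Now let $s\ge s_0$.

If $k_t\ge0$, then \eqref{eq:coeff} gives $e^{-tC_Z(\lambda)}d_\lambda\le n_\lambda\int_Kk_t=n_\lambda$. Hence
\[
t\Lambda_q\ge\min_i\log(d_{\varpi_i}/n_{\varpi_i}).
\]
The quotient $d_{\varpi_i}/n_{\varpi_i}$ is the average of $e^{s(\rho,\nu)}$ over the weights of $V(\varpi_i)$, whose sum is zero. So its logarithm is convex in $s$, vanishes at $0$, and is positive for $s>0$. It is therefore at least $cs$ for $s\ge s_0$, proving the lower bound.

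For the upper bound, let $\lambda=\sum_il_i\varpi_i$ and $l=\sum_il_i$. Since $V(\lambda)$ embeds in $\bigotimes_iV(\varpi_i)^{\otimes l_i}$, we have $d_\lambda n_\lambda\le e^{C(1+s)l}$. By Theorem~\ref{thm:spectrum}~(3), $C_Z(\lambda)\ge\Lambda_ql/N$. Put $x=e^{C(1+s)-t\Lambda_q/N}$. If $x<1$, then
\[
|k_t-1|\le\sum_{\lambda\ne0}e^{-tC_Z(\lambda)}d_\lambda n_\lambda\le(1-x)^{-N}-1 .
\]
This is at most $1$ once $t\Lambda_q$ exceeds a suitable constant multiple of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In each case, we find $\omega$ as in Proposition~\ref{prop:sharp} such that
\begin{equation}\label{eq:contact}
(\gamma,\nabla E(y))\ge b\,(\gamma,\omega)\qquad\text{for all dominant }y\in\partial\Pi .
\end{equation}
By $W$-invariance, this gives $\sigma_0\le2\pi/(b(\gamma,\omega))$. Propositions~\ref{prop:upper} and \ref{prop:sharp} then show that both limits equal $2\pi/(b(\gamma,\omega))$.

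(1) Here $\Sigma=\roots$. The Killing form satisfies $\sum_{\alpha\in\roots}(\alpha,x)\alpha=x$, so $b=a_1$. Outside the types $G_2$, $F_4$ and $E_8$, some simple root has coefficient $1$ in $\gamma$. Let $\omega$ be the corresponding fundamental coweight. Then $(\gamma,\omega)=1$, every root takes the value $0$ or $\pm1$ on $\omega$, and the other simple roots span $\omega^\perp$.

Let $y\in\partial\Pi$ be dominant. For $\alpha\in\roots^+$, we have $0\le(\alpha,y)\le(\gamma,y)=\pi/2$ and $(\gamma,\alpha)\ge0$. Since $\sin x\ge2x/\pi$ on $[0,\pi/2]$,
\[
(\gamma,\nabla E(y))=2a_1\sum_{\alpha\in\roots^+}(\gamma,\alpha)\sin(\alpha,y)\ge\frac{2a_1}\pi(\gamma,y)=a_1 .
\]

(2) and (3). Here $\Sigma=\{\pm e_1,\dots,\pm e_N\}$ for the usual orthogonal basis, and $b=2a_1|e_1|^2$. Thus $(e_j,\nabla E(y))=b\sin(e_j,y)$. Take $\omega=e_1/|e_1|^2$, which satisfies the hypotheses of Proposition~\ref{prop:sharp}. A dominant $y\in\partial\Pi$ has $(e_1,y)=\pi/2$.

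In case (2), we have $\gamma=e_1+e_2$, $(\gamma,\omega)=1$ and $0\le(e_2,y)\le\pi/2$, so \eqref{eq:contact} holds. In case (3), we have $\gamma=2e_1$ and $(\gamma,\omega)=2$, and \eqref{eq:contact} is an equality. Finally, $|e_1|^2=1/8$ for $SU(2)$, so that $b=a_1/4$.
\end{proof}

For a general Laplacian, the bounds obtained in this section need not coincide, and we have not been able to decide the following.

\begin{ques}\label{ques}
Do $t_-(q)/|\log q|$ and $t_+(q)/|\log q|$ converge to a common limit as $q\to1$ for every fixed choice of the data $\mu_l,a_l$?
\end{ques}

Theorem~\ref{thm:interval} does not exclude this, since the data used there depend on $q$.

\end{document}
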